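\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\nit}{\noindent}
\begin{document}
\title{\bf Excitation Thresholds for Lattice Breathers\\ of Arbitrary Period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\nit
Weinstein proved that ground states of the discrete nonlinear Schr\"odinger
equation (DNLS) on $\Z^d$, with nonlinearity of degree $2\sigma+1$, have an
excitation threshold exactly when $\sigma\ge 2/d$. We ask whether the power of
{\it every} localized mode is bounded below. We prove that for
$\sigma\ge 6/(2d+1)$ the only solution of small power which stays localized for
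all time is zero. No assumption is made on the time dependence of the solution.
For $d\le2$ we show that every time-periodic solution of finite power is
localized in the required sense. In particular, the power of all breathers of the
DNLS chain, whatever their period, has a positive lower bound if and only if
$\sigma\ge2$. This settles the conjecture of Flach, Kladko \& MacKay for the
chain. The small data theory based on Strichartz estimates gives such a bound only
for $\sigma\ge3/d$.
\end{abstract}

\section{Introduction}

A nonlinear lattice can trap energy near a few sites for all time, although the
linear lattice cannot. One would like to know how much energy this takes. If
trapping is impossible below some positive level, that level is called an
{\it excitation threshold}. Flach, Kladko \& MacKay \cite{FKM} conjectured, on the
basis of scaling arguments and computation, that time-periodic localized states
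({\it breathers}) have such a threshold once the dimension of the lattice reaches
a critical value; see also \cite{Ka}.

We study this question for the discrete nonlinear Schr\"odinger equation (DNLS)
\begin{equation}
i\partial_t\psi_l=-\kappa(\delta^2\psi)_l-|\psi_l|^{2\sigma}\psi_l,
\qquad l\in\Z^d,\quad \kappa>0,\ \sigma>0.
\label{dnls}
\end{equation}
Here $\delta^2$ is the nearest neighbor Laplacian. The size of a solution is
measured by its conserved {\it power} $\N[\psi]=\sum_l|\psi_l|^2$, and the
conjectured condition for a threshold is $\sigma\ge2/d$.

Weinstein \cite{W} proved the conjecture for {\it ground states}, the minimizers
of the Hamiltonian at fixed power. His proof rests on a discrete interpolation
inequality. It gives no information on breathers with many harmonics, some of
which may lie in the phonon band, or on localized motions which are not periodic.
Later work on the variational problem \cite{SRK}, frequency-dependent lower bounds
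for the power \cite{CEK}, and the exclusion of well localized states with
frequency in the band \cite{P} also concern standing waves.

For general solutions, the best result we know is due to Stefanov \& Kevrekidis
\cite[Theorem 3]{SK}: if $\sigma\ge3/d$, then solutions of small power decay, and
so all breathers have a threshold. The exponent $3/d$ comes from the decay rate
$t^{-d/3}$ of the free lattice evolution. This rate is slower than in the
continuum because the dispersion relation has inflection points. For smaller
$\sigma$ there are decay theorems for data which are small in $l^{p}$ with $p<2$
\cite[Theorem 4]{SK}, \cite{MP}, but such norms are not controlled by the
power.\footnote{The preprint \cite{H} states a scattering theorem for data below
the ground state threshold, and infers decay for $\sigma\ge2$. The estimate in
that theorem involves the $l^{p'}$ norm of the data. Its hypotheses
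$\sigma\geq1$ and $4d\sigma/(2d\sigma-3)\le p\le2\sigma+2$, with $p>2$, force
$\sigma>2.18$ if $d=1$ and $\sigma>1.31$ if $d=2$. It does not reach the exponent
(\ref{sigmad}) in any dimension, and we do not use it.}

Theorem 3.1 below gives a threshold for all localized solutions when
\begin{equation}
\sigma\ \ge\ \sigma_d\equiv\frac{6}{2d+1}.
\label{sigmad}
\end{equation}
We have $2/d\le\sigma_d<3/d$, with equality on the left for $d=1$. Theorem 3.2
applies this to breathers in dimensions one and two, with no hypothesis on period,
resonances or rate of decay. The ranges compare as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & $d=1$ & $d=2$ & $d\ge3$\\ \hline
ground states \cite{W} & $\sigma\ge2$ & $\sigma\ge1$ & $\sigma\ge2/d$\\
all breathers \cite{SK} & $\sigma\ge3$ & $\sigma\ge3/2$ & $\sigma\ge3/d$\\
all breathers, Theorem 3.2 & $\sigma\ge2$ & $\sigma\ge6/5$ & \\
all localized solutions, Theorem 3.1 & $\sigma\ge2$ & $\sigma\ge6/5$ &
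 $\sigma\ge6/(2d+1)$
\end{tabular}
\end{center}
For the chain the result is sharp, and it includes the critical quintic equation.
For $d\ge2$ we do not settle the range $2/d\le\sigma<\sigma_d$, which contains the
cubic equation on $\Z^2$.

The proof does not show that small solutions scatter. Instead we prove a
scale-invariant estimate in a half-space (section 4) and then slide the half-space
across the lattice (section 5). Section 6 treats the decay of breathers.

Several of the tools are borrowed. The splitting into incoming and outgoing waves
goes back to Enss \cite{E}. Its use in a two-way Duhamel formula, to gain
regularity for non-dispersing solutions of the continuum equation, appears in
\cite{TVZ}, \cite{KTV}, \cite{LZ}. Strichartz norms which use dispersion in only
some of the variables appear in \cite{TV}. The sliding argument is in the spirit
of \cite{BN}, and the link between Liouville theorems and bounds in terms of the
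distance to a boundary is familiar from \cite{PQS}. To our knowledge the
half-space estimate and the resulting thresholds are new.

\section{DNLS and its localized modes}

The right side of (\ref{dnls}) is locally Lipschitz on $l^2(\Z^d)$ and $\N$ is
conserved. Hence all data in $l^2$ give a unique solution
$\psi\in C^1(\R;l^2(\Z^d))$. By a solution we always mean one of these.

\medskip
\nit{\bf Definition:} A {\it breather} is a nonzero solution such that
$\psi(t+T)=e^{i\gamma}\psi(t)$ for some $T>0$, some $\gamma\in\R$ and all $t$.

\medskip
\nit{\bf Definition:} A solution is {\it localized} if, as $R\to+\infty$,
\begin{align}
\sup_{t\in\R}\ \sum_{l_1\ge R}|\psi_l(t)|^2&\ \to\ 0,\label{L1}\\
\sup_{t\in\R}\ \sup_{l_1\ge R}|\psi_l(t)|&\ =\ o\big(R^{-(2d+1)/6}\big).\label{L2}
\end{align}

These conditions are purely qualitative, and they concern only one side of the
lattice. Since $(2d+1)/6\le d/2$, both hold if
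\begin{equation}
|\psi_l(t)|\le K(1+|l|)^{-\beta}\qquad\text{for some }K<\infty,\ \beta>d/2 .
\label{envelope}
\end{equation}
Thus any square summable power law envelope is enough, however large $K$ may be.

Ground states are standing waves $e^{-i\omega t}g$, and so they are breathers. We
recall the main result of \cite{W}.

\begin{theo}[Weinstein]
If $\sigma<2/d$, ground states of every positive power exist. If $\sigma\ge2/d$,
there is $\nu_{thresh}>0$ such that ground states of power $\nu$ exist for
$\nu>\nu_{thresh}$ and do not exist for $0<\nu<\nu_{thresh}$.
\end{theo}

It is convenient to normalize the equation. Let $A=\delta^2+2d$ and
$u(t)=\kappa^{-1/(2\sigma)}e^{2dit}\psi(t/\kappa)$. Then
\begin{equation}
(i\partial_t+A)u=-f(u),\qquad f(u)=|u|^{2\sigma}u,\qquad
\N[\psi]=\kappa^{1/\sigma}\|u\|^2,
\label{ueq}
\end{equation}
where $\|\cdot\|$ is the $l^2$ norm. This change preserves both definitions above.
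We write $l=(x,y)$ with $x\in\Z$, $y\in\Z^{d-1}$, and accordingly $A=A_x+A_y$. If
$d=1$, the variable $y$ is absent and $A_y=0$. We also set
\[
(Du)(x,y)=u(x+1,y)-u(x-1,y).
\]
In terms of the wave number $k$ dual to $x$, the symbols of $A_x$ and $D$ are
$2\cos k$ and $2i\sin k$. So $D$ measures the group velocity in the $x$ direction,
and it is small at both edges $k=0,\pi$ of the band.

\section{Excitation thresholds for general localized modes}

\nit{\bf Definition:} The {\it breather threshold} is
$\nu_{br}=\inf\{\N[\psi]:\psi\text{ is a breather}\}$.

\medskip
By Theorem 2.1, $\nu_{br}=0$ if $\sigma<2/d$, and $\nu_{br}\le\nu_{thresh}$
otherwise. Our main results are the following.

\begin{theo}
Let $d\ge1$ and $\sigma\ge\sigma_d$. There is $\ve_*=\ve_*(d,\sigma)>0$ such that
every nonzero localized solution of (\ref{dnls}) satisfies
\[
\N[\psi]\ \ge\ \nu_*\equiv\kappa^{1/\sigma}\ve_*^2 .
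\]
\end{theo}

\begin{theo}
\nit (1) If $d=1$, then $\nu_{br}>0$ if and only if $\sigma\ge2$.

\nit (2) If $d=2$, then $\nu_{br}>0$ for $\sigma\ge6/5$.
\end{theo}

Theorem 3.1 also has a consequence for the initial value problem.

\begin{cor}
Let $\sigma\ge\sigma_d$ and $0<\N[\psi]<\nu_*$. Then for every $\beta>d/2$,
\[
\sup_{t\ge0}\ \sup_l\ (1+|l|)^\beta|\psi_l(t)|=\infty .
\]
\end{cor}

\nit{\it proof of Corollary 3.1:} If not, the forward orbit is precompact in
$l^2$, so $\psi(t_n)$ converges for some $t_n\to\infty$. By continuous dependence
on the data, $\psi(t_n+t)$ converges for each $t\in\R$ to a solution with the same
power. The limit obeys (\ref{envelope}) for all $t$, contrary to Theorem 3.1.

\medskip
\nit{\bf Remarks:} (1) The constant $\nu_*$ is independent of the rates in
(\ref{L1}), (\ref{L2}). Theorem 3.1 covers, for example, all periodic,
quasi-periodic or chaotic solutions satisfying (\ref{envelope}). For $d\ge3$ we do
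not prove that every breather is localized.

\nit (2) The proofs do not use the sign of the nonlinearity. Theorem 3.1 and the
lower bounds in Theorem 3.2 hold for the defocusing equation as well.

\nit (3) The exponent satisfies
\begin{equation}
\frac1{\sigma_d}=\frac12+\frac{d-1}3 .
\label{count}
\end{equation}
One direction thus contributes the continuum decay rate $1/2$ in place of the
lattice rate $1/3$. The reason is that waves near an inflection point of
$2\cos k$ travel at maximal speed in $x$, and a localized solution can contain
very little of them.

\medskip
\nit{\bf Strategy of the proof of Theorem 3.1:} Regard $|u|^{2\sigma}$ as a
potential. Suppose that in a half-space $x>a$ it is small on the scale of the
distance $r=x-a$; for $d=1$ this means that it is at most $\eta r^{-2}$. A wave
with $|\sin k|\gg1/r$ then escapes to $x=+\infty$ in one of the two time
directions, which (\ref{L1}) forbids. So $Du$ is smaller than $u$ by a factor
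$1/r$ (Proposition 4.1). A function which varies this slowly and has $l^2$ norm
$\ve$ is of size $\ve r^{-1/2}$. For small $\ve$ this improves the assumed bound
on the potential, and we may replace $a$ by $a-1$ (Proposition 5.1). Condition
(\ref{L2}) starts the induction, and letting $a\to-\infty$ gives $u=0$. Theorem
3.2 follows from Theorem 3.1 and Proposition 6.1.

\section{An estimate in a half-space}

In this section, constants implicit in $\lesssim$ depend only on $d$. The letters
$r,m$ denote numbers in $\{1,2,4,\dots\}$, and $S_r=\{x\in\Z:r\le x<2r\}$. For
$X\subset\Z$ let
\[
\|v\|_{p,2;X}=\big\|\,\|v(\cdot,y)\|_{l^2(X)}\big\|_{l^p_y},\qquad
\|v\|_{p,\infty;X}=\big\|\,\|v(\cdot,y)\|_{l^\infty(X)}\big\|_{l^p_y}.
\]
We omit $X$ when $X=\Z$. A bounded operator on $l^2(\Z_x)$ acts boundedly for
$\|\cdot\|_{p,2}$, with the same norm, and $\|v\|_{p,2}\le\|v\|$ for $p\ge2$. For
a function $g$ of time let
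\[
[g]_{q,\tau}=\sup_{t_0\in\R}\|g\|_{L^q(t_0,t_0+\tau)} .
\]
Changing $\tau$ by a bounded factor changes this by at most a bounded factor.

We use two pairs of exponents $(p,q)$, both satisfying
\begin{equation}
\frac2q=\frac{d-1}{3}\Big(1-\frac2p\Big).
\label{adm}
\end{equation}
The {\it first pair} is $(2,\infty)$. The {\it second pair} has $p=2\sigma_d+2$.
Put $\theta=1-p/q$. Then $\theta=1$ for the first pair, and $\theta=\sigma_d/2$
for the second by (\ref{count}). In both cases $2\le p<q\le\infty$.

Let $U(s)=e^{isA_y}$. By \cite[Theorem 1]{SK}, its convolution kernel is bounded
by $C|s|^{-(d-1)/3}$. The resulting $l^1_y\to l^\infty_y$ bound holds equally for
$l^2_x$-valued sequences. Interpolation with unitarity, and then the usual $TT^*$
argument (see \cite{KT}; here $q>2$), give
\begin{equation}
\|U(s)v\|_{p,2}\lesssim|s|^{-2/q}\|v\|_{p',2},\qquad
\big\|\,\|U(t)v\|_{p,2}\big\|_{L^q_t(\R)}\lesssim\|v\| .
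\label{disp}
\end{equation}
Both bounds are trivial if $q=\infty$.

We also need a local form of Young's inequality. If $r\le8m$ and $J$ is an
interval of length $|J|\le64m^2$, then for $g\ge0$
\begin{equation}
\Big[\int_J|s|^{-2/q}g(\cdot+s)\,ds\Big]_{q,r^2}\lesssim
|J|^{\theta}\,[g]_{q/(p-1),m^2}.
\label{young}
\end{equation}
Indeed, on a time interval of length $r^2$ the integral involves only the values
of $g$ on an interval of length $\lesssim m^2$. Young's inequality applies with
the kernel in $L^\rho(J)$, where $1/\rho=1-(p-2)/q$. The kernel has norm
$\lesssim|J|^\theta$, because $1/\rho-2/q=\theta>0$.

For solutions $w$ and potentials $V\ge0$ we use the norms
\begin{gather*}
Y_r(w)=\big[\|w\|_{p,2;S_r}\big]_{q,r^2},\qquad
Z_r(w)=\big[\|w\|_{p,\infty;S_r}\big]_{q,r^2},\\
W_r(V)=\big[\|V\|_{p/(p-2),\infty;S_r}\big]_{q/(p-2),r^2}.
\end{gather*}
For the first pair, $W_r(V)$ is the supremum of $V$ over all $t$, all $y$ and
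$x\in S_r$. By H\"older's inequality,
\begin{equation}
\big[\|Vw\|_{p',2;S_m}\big]_{q/(p-1),m^2}\le W_m(V)\,Y_m(w).
\label{holder}
\end{equation}

\begin{prop}
Let $(p,q)$ be either pair. There are $\eta_0>0$ and $C_0$, depending only on $d$,
with the following property. Let $u\in C^1(\R;l^2)$ satisfy (\ref{L1}),
$\sup_t\|u(t)\|\le\ve$ and $\sup_rY_r(u)<\infty$. Suppose that
\[
(i\partial_t+A)u=-F,\qquad |F|\le V|u|,\qquad|DF|\le V|Du|,
\]
where $W_r(V)\le\eta_0r^{-2\theta}$ for all $r\ge2$. Then for all $r\ge1$,
\begin{equation}
Y_r(u)+r\,Y_r(Du)\le C_0\ve,\qquad Z_r(u)\le C_0\,\ve\,r^{-1/2}.
\label{halfspace}
\end{equation}
\end{prop}

\nit{\it proof of Proposition 4.1:} Fix $L\ge1$, write $r_L=\min(r,L)$, and put
\[
Q=\sup_r\big(Y_r(u)+r_LY_r(Du)\big).
\]
This is finite, because $\sup_rY_r(u)<\infty$ and $D$ couples only neighboring
sites. We shall show that for $j=0,1$ and every $r$,
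\begin{equation}
Y_r(D^ju)\lesssim\ve r^{-j}+\Gamma,\qquad\text{where }\ \Gamma=\eta_0\,Q\,r_L^{-j}.
\label{goal}
\end{equation}
For $r<64$ this is clear, since $Y_r(w)\le r^{2/q}\sup_t\|w(t)\|$. So fix
$r\ge64$.

\medskip
\nit{\it Step 1: Cutting off in space.} Let $\chi(x)=\chi_0(x/r)$, where
$\chi_0:\R\to[0,1]$ is smooth, vanishes on $(-\infty,1/8]$, and equals $1$ on
$[1/4,\infty)$. With $\tilde\chi(x)=\chi(x)-\chi(x-1)$, direct computation gives
$[A,\chi]u=Dh_1+h_2$, where
\[
h_1=\tilde\chi u,\qquad h_2(x)=-\big(\tilde\chi(x)-\tilde\chi(x-1)\big)u(x-1).
\]
Both functions are supported in $x\le r/2$, and
\begin{equation}
\|h_1(t)\|\lesssim\ve r^{-1},\qquad\|h_2(t)\|\lesssim\ve r^{-2}.
\label{hbound}
\end{equation}
The function $v=D^j(\chi u)$ equals $D^ju$ on $S_r$, and it solves
\[
(i\partial_t+A)v=-G+H,\qquad G=D^j(\chi F),\quad H=D^{j+1}h_1+D^jh_2 .
\]
Since $G$ is supported in $x\ge r/8$, we have $G=\sum_{m\ge r/8}G_m$ with
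$G_m=\one_{S_m}G$. We claim that
\begin{equation}
\big[\|G_m\|_{p',2}\big]_{q/(p-1),m^2}\lesssim\Gamma\,m^{-2\theta}.
\label{Gbound}
\end{equation}
For $j=0$ this follows from (\ref{holder}). For $j=1$ write
\[
G(x)=\chi(x+1)DF(x)+\big(\chi(x+1)-\chi(x-1)\big)F(x-1).
\]
To the first term apply (\ref{holder}) and $Y_m(Du)\le Q/m_L\le8Q/r_L$. The second
term is supported in $r/8\le x\le r/4$, and its coefficient is $O(1/r)$. To it
apply (\ref{holder}) on $S_{r/16}$ and $S_{r/8}$, with $Y_m(u)\le Q$. This proves
(\ref{Gbound}).

\medskip
\nit{\it Step 2: Splitting by velocity.} Let $\phi:\R\to[0,1]$ be smooth and even,
equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Define Fourier multipliers in
$x$ by the symbols
\[
P_0=\phi(r\sin k),\qquad
P_\lambda^\pm=\Big(\phi\Big(\frac{\sin k}\lambda\Big)
-\phi\Big(\frac{2\sin k}\lambda\Big)\Big)\one_{\{\pm\sin k>0\}},
\]
for $\lambda=2/r,4/r,\dots,1$. These sum to the identity, and $P^\pm_\lambda$ is
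supported where $\lambda/2\le\pm\sin k\le2\lambda$. In the appendix we prove that
for $\pm s\ge0$ and $n=0,1,2$, as operators on $l^2(\Z_x)$,
\begin{align}
\big\|\one_{S_r}e^{-isA_x}P^\pm_\lambda D^n\one_{\{x\le r/2\}}\big\|
&\lesssim\lambda^n(\lambda r+\lambda^2|s|)^{-4},\label{prop1}\\
\big\|\one_{S_r}e^{-isA_x}P^\pm_\lambda\one_{\{x\le\lambda|s|/2\}}\big\|
&\lesssim(1+\lambda^2|s|)^{-4}.\label{prop2}
\end{align}

\medskip
\nit{\it Step 3: Slow waves.} Let $I=(t_0,t_0+r^2)$. For $t\in I$,
\[
P_0v(t)=e^{i(t-t_0)A}P_0v(t_0)+i\int_{t_0}^te^{i(t-t')A}P_0(G-H)(t')\,dt' .
\]
Since $\|P_0D^n\|\lesssim r^{-n}$, we have $\|P_0v(t_0)\|\lesssim\ve r^{-j}$, and
by (\ref{hbound}) also $\int_I\|P_0H\|\,dt\lesssim\ve r^{-j}$. By the second bound
in (\ref{disp}) and Minkowski's inequality, these terms contribute
$\lesssim\ve r^{-j}$ to $Y_r(P_0v)$. By the first bound in (\ref{disp}),
(\ref{young}) with $|J|=r^2$, and (\ref{Gbound}), the term $G_m$ contributes
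$\lesssim\Gamma(r/m)^{2\theta}$. Summing over $m\ge r/8$ gives
\begin{equation}
Y_r(P_0v)\lesssim\ve r^{-j}+\Gamma .
\label{slow}
\end{equation}

\medskip
\nit{\it Step 4: Fast waves.} Let $P=P_\lambda^+$. The case of $P_\lambda^-$ is
the same, with $s\to-\infty$ in what follows. Duhamel's formula reads
\[
Pv(t)=e^{-isA}Pv(t+s)-i\int_0^se^{-is'A}P(G-H)(t+s')\,ds' .
\]
Split $v(t+s)$ at $x=\lambda s/2$. By (\ref{prop2}) for the left part and
(\ref{L1}) for the right part, $\|\one_{S_r}e^{-isA}Pv(t+s)\|\to0$ as
$s\to+\infty$. Therefore
\begin{equation}
\one_{S_r}Pv(t)=-i\int_0^\infty\one_{S_r}e^{-isA}P(G-H)(t+s)\,ds ,
\label{duhamel}
\end{equation}
as an improper integral in $l^2$, and hence also in the norm $\|\cdot\|_{p,2}$.

Consider first the contribution of $G_m$. Let $\tau=4m/\lambda$. Since
$\lambda\ge2/r$ and $r\le8m$, we have $\tau\le16m^2$ and $\lambda^2\tau\ge1$. If
$s\ge\tau$, then $S_m\subset\{x\le\lambda s/2\}$. So (\ref{prop2}) and
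(\ref{disp}) give, for $n\tau\le s\le(n+1)\tau$ and $n=0,1,2,\dots$,
\[
\|\one_{S_r}e^{-isA}PG_m(t+s)\|_{p,2}\lesssim(1+n)^{-4}s^{-2/q}\|G_m(t+s)\|_{p',2}.
\]
(For $n=0$ we use only that $\|e^{-isA_x}P\|\le1$.) Apply (\ref{young}) on each of
these intervals, use (\ref{Gbound}), and sum over $n$. The contribution of $G_m$
to $Y_r(Pv)$ is
\[
\lesssim\ \tau^\theta\,\Gamma m^{-2\theta}\ \lesssim\ \Gamma\,(m\lambda)^{-\theta}.
\]
The sum over $m\ge r/8$ is $\lesssim\Gamma(r\lambda)^{-\theta}$.

Next consider the contribution of $H$, for $t\in I$. Up to a constant factor it is
the sum over $n=1,2$ of
\[
\int_{t}^\infty B_n(t'-t)\,U(t-t')h_n(t')\,dt',\qquad
B_n(s)=\one_{S_r}e^{-isA_x}PD^{j+2-n}\one_{\{x\le r/2\}} .
\]
For fixed $t'$, we bound $\|B_n(t'-t)\|$ by (\ref{prop1}), uniformly over $t\in I$
with $t<t'$, and we bound $U(t-t')h_n(t')$ in $L^q_t$ by (\ref{disp}). Minkowski's
inequality, (\ref{hbound}) and $1/r\le\lambda$ then show that the contribution to
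$Y_r(Pv)$ is
\[
\lesssim\frac{\ve\lambda^{j+1}}r\int_{t_0}^\infty
\big(\lambda r+\lambda^2(t'-t_0-r^2)_+\big)^{-4}dt'
\lesssim\frac{\ve\lambda^{j+1}}r\,r^2(\lambda r)^{-4}
\le\ve r^{-j}(\lambda r)^{-2}.
\]
Altogether,
\[
Y_r(P_\lambda^\pm v)\lesssim\Gamma(r\lambda)^{-\theta}+\ve r^{-j}(r\lambda)^{-2}.
\]
Summing over the dyadic values $\lambda\ge2/r$ and adding (\ref{slow}) proves
(\ref{goal}).

\medskip
\nit{\it Step 5: Conclusion.} By (\ref{goal}), $Q\le C(\ve+\eta_0Q)$, with $C$
independent of $L$. Choose $\eta_0=1/(2C)$. Since $Q$ is finite, $Q\le2C\ve$.
Letting $L\to\infty$ gives the first bound in (\ref{halfspace}).

For $r\ge2$, any sequence $g$ on $\Z$ satisfies
\[
\|g\|_{l^\infty(S_r)}\le(2/r)^{1/2}\|g\|_{l^2(S_r)}+r^{1/2}\|Dg\|_{l^2(S_r)} .
\]
To see this, compare $g(x)$ with the value of least modulus among the $r/2$ sites
of $S_r$ having the parity of $x$. The difference is a sum of values of $\pm Dg$
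on $S_r$. Applying this for each $(t,y)$ gives the second bound in
(\ref{halfspace}). For $r=1$ that bound is trivial. This proves Proposition 4.1.

\section{Sliding the half-space}

Let $\sigma\ge\sigma_d$, and let $u$ be a localized solution of (\ref{ueq}) with
$\ve=\|u\|\le1$. Constants may now depend on $d$ and $\sigma$. For $a\in\Z$ let
$u^a(t,x,y)=u(t,x+a,y)$, which is again a localized solution, and let
\[
V^a(t,x,y)=(2\sigma+1)\max_{|x'-x|\le1}|u^a(t,x',y)|^{2\sigma_d}.
\]
Since $|u|\le1$, the mean value theorem shows that $F=f(u^a)$ satisfies
$|F|\le V^a|u^a|$ and $|DF|\le V^a|Du^a|$. Using the {\it second} pair of
exponents, define
\[
\Phi(a)=\sup_r\ r^{1/2}Z_r(u^a)\ \in[0,\infty].
\]

\begin{prop}
There are positive constants $\eta_1,C_1,C_2$, depending only on $d$ and $\sigma$,
such that:

\nit (a) $\Phi(a)\to0$ as $a\to+\infty$.

\nit (b) If $\Phi(a)\le\eta_1$, then $\Phi(a)\le C_1\ve$.

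\nit (c) $\Phi(a-1)\le C_2(\Phi(a)+\ve)$ for every $a\in\Z$.
\end{prop}

\nit{\it proof of Proposition 5.1:} (a) Let
\begin{equation}
M(R)=\sup\{|u(t,x,y)|:\ t\in\R,\ x\ge R,\ y\in\Z^{d-1}\},
\label{Mdef}
\end{equation}
and $\mu(a)=\sup_{R\ge a}R^{1/\sigma_d}M(R)$. By (\ref{L2}), $\mu(a)\to0$. For
$a\ge1$ and $x\ge r-1$ we have $|u^a|\le M(a+r-1)\le\mu(a)r^{-1/\sigma_d}$. Hence
$V^a\lesssim\mu(a)^{2\sigma_d}r^{-2}$ on $S_r$. For large $a$ we may therefore
apply Proposition 4.1 with the {\it first} pair, for which
$Y_r(u^a)\le\ve$. It gives
\[
\sup_t\|u^a(t)\|_{2,\infty;S_r}\le C_0r^{-1/2}.
\]
Now let $(p,q)$ be the second pair. Interpolating between $l^2_y$ and
$l^\infty_y$, we get
\[
Z_r(u^a)\lesssim r^{2/q}\,\big(r^{-1/2}\big)^{2/p}
\big(\mu(a)r^{-1/\sigma_d}\big)^{1-2/p}=\mu(a)^{1-2/p}\,r^{-1/2},
\]
where the last equality uses (\ref{count}) and (\ref{adm}). This proves (a).

(b) For the second pair, $p-2=2\sigma_d$ and $2\theta=\sigma_d$. If $r\ge2$, the
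neighbors of $S_r$ lie in $S_{r/2}\cup S_r\cup S_{2r}$. Therefore
\[
W_r(V^a)\lesssim\big(Z_{r/2}(u^a)+Z_r(u^a)+Z_{2r}(u^a)\big)^{2\sigma_d}
\lesssim\Phi(a)^{2\sigma_d}r^{-2\theta}.
\]
Also $Y_r(u^a)\le r^{1/2}Z_r(u^a)\le\Phi(a)$. So if $\eta_1$ is small enough and
$\Phi(a)\le\eta_1$, Proposition 4.1 applies and gives $\Phi(a)\le C_0\ve$.

(c) For $r\ge2$ we have $S_r-1\subset S_{r/2}\cup S_r$, and so
$Z_r(u^{a-1})\lesssim Z_{r/2}(u^a)+Z_r(u^a)$. For $r=1$ we have
$Z_1(u^{a-1})\le\ve$. This proves Proposition 5.1.

\medskip
\nit{\it proof of Theorem 3.1:} Set
\[
\ve_*=\min\Big\{1,\ \frac{\eta_1}{C_2(C_1+1)}\Big\},
\]
and let $u$ be a localized solution with $\ve\le\ve_*$. By (b) and (c),
$\Phi(a)\le\eta_1$ implies $\Phi(a-1)\le\eta_1$. By (a) and downward induction,
$\Phi(a)\le\eta_1$ for every $a\in\Z$.

Fix a site $(x,y)$ and a time $t_0$. Taking $a=x-r$, we find
\[
\|u(\cdot,x,y)\|_{L^q(t_0,t_0+1)}\le Z_r(u^a)\le\eta_1r^{-1/2}.
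\]
Since $r$ is arbitrarily large, $u\equiv0$. By (\ref{ueq}), Theorem 3.1 follows.

\section{Localization of breathers in one and two dimensions}

The constants for breathers in this section depend on the solution, and in
particular on its period. They serve only to verify (\ref{L1}) and (\ref{L2}), and
do not enter $\nu_*$.

\begin{prop}
Let $d\le2$ and $\sigma\ge\sigma_d$. Then every breather is localized. In fact,
the function (\ref{Mdef}) satisfies $M(R)=o(R^{-d/2})$.
\end{prop}

We first estimate a single harmonic. Let $\Lambda(L)=L$ if $d=1$, and
$\Lambda(L)=\log(2+L)$ if $d=2$.

\begin{lem}
Let $d\le2$, let $\omega$ be real with $|\omega|\le4d$, and let $w\in l^2(\Z^d)$
solve $(\omega+A)w=G$. Then for all integers $1\le L\le R$,
\[
\sup_{x\ge2R,\ y}|w(x,y)|\lesssim L^{-d/2}\|w\|_{l^2(x\ge R)}
+\Lambda(L)\|G\|_{l^1(x\ge R)} .
\]
\end{lem}

\nit{\it proof of Lemma 6.1:} We may assume that $g=\|G\|_{l^1(x\ge R)}$ is
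finite. If $d=2$, take the Fourier transform in $y$, with dual variable $\xi$, and
put $z=\omega+2\cos\xi$. If $d=1$, put $z=\omega$, $\hat w=w$ and $\hat G=G$. For
almost every $\xi$, $\hat w$ belongs to $l^2(\Z)$ and
\[
\hat w(x+1)+z\hat w(x)+\hat w(x-1)=\hat G(x),\qquad\sum_{x\ge R}|\hat G(x)|\le g .
\]
Choose $\zeta$ with $\zeta+\zeta^{-1}=-z$ and $|\zeta|\le1$, and set
$\lambda=|1-\zeta^2|$. The sequence $h(x)=\hat w(x+1)-\zeta\hat w(x)$ tends to
zero as $x\to\infty$ and satisfies $h(x-1)=\zeta h(x)-\zeta\hat G(x)$. Hence
\begin{equation}
|\hat w(x+1)-\zeta\hat w(x)|\le g\qquad(x\ge R).
\label{first}
\end{equation}

Let $x\ge2R$. There is an integer $n\in[L/2,L]$ with
$|\hat w(x-n)|\lesssim L^{-1/2}\|\hat w\|_{l^2(x\ge R)}$. Iterating (\ref{first})
$n$ times gives
\begin{equation}
|\hat w(x)|\lesssim|\zeta|^{L/2}L^{-1/2}\|\hat w\|_{l^2(x\ge R)}
+g\min\{L,(1-|\zeta|)^{-1}\}.
\label{iterate}
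\end{equation}
If $\zeta$ is real, then $1-|\zeta|\ge\lambda/2$. If it is not, then $|\zeta|=1$,
and (\ref{first}) holds for $\bar\zeta$ too. Subtracting the two relations gives
$\lambda|\hat w(x)|\le2g$. We use this when $\lambda L>1$, and (\ref{iterate})
otherwise. In all cases,
\begin{equation}
|\hat w(x)|\lesssim e^{-\lambda L/4}L^{-1/2}\|\hat w\|_{l^2(x\ge R)}
+g\min\{L,\lambda^{-1}\}.
\label{scalar}
\end{equation}
This proves the lemma for $d=1$.

For $d=2$, note that $z$ is bounded, so that $\lambda=|\zeta||z^2-4|^{1/2}$ is
comparable to $|z^2-4|^{1/2}$. The set of $\xi$ for which $2\cos\xi$ lies in a
given interval of length $\mu^2$ has measure $\lesssim\mu$. So the set
$\{\xi:\lambda\le\mu\}$ has measure $\lesssim\mu$, and
\[
\int e^{-\lambda L/2}d\xi\lesssim L^{-1},\qquad
\int\min\{L,\lambda^{-1}\}\,d\xi\lesssim\log(2+L).
\]
Integrating (\ref{scalar}) in $\xi$, and using the Cauchy--Schwarz inequality and
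Plancherel's theorem, completes the proof.

\medskip
\nit{\it proof of Proposition 6.1:} Let $u(t+T)=e^{i\gamma}u(t)$ and
$b_l=\sup_t|u_l(t)|$. Since
\[
b_l^2\le\frac1T\int_0^T|u_l|^2dt+2\int_0^T|u_l|\,|\partial_tu_l|\,dt
\]
and $u\in C^1(\R;l^2)$, we have $b\in l^2$. This gives (\ref{L1}). Moreover,
$M(R)\le\delta(R)\equiv\|b\|_{l^2(x\ge R)}\to0$.

Let $\omega_n=(2\pi n-\gamma)/T$, and let $w_n$ and $g_n$ be the coefficients of
$e^{-i\omega_nt}$ in the Fourier series of $u$ and $f(u)$. Then
$(\omega_n+A)w_n=-g_n$, and at each site
\[
|w_n|\le b\le\sum_{n'}|w_{n'}|,\qquad
\Big(\sum_n|g_n|^2\Big)^{1/2}\lesssim b^{\,2\sigma_d+1}.
\]
The last bound uses Parseval's identity and the boundedness of $u$.

If $|\omega_n|>4d$, the Neumann series gives the pointwise bound
\[
|w_n|\le|\omega_n|^{-1}\sum_{j\ge0}(A/4d)^j|g_n| .
\]
Sum over these $n$, using the Cauchy--Schwarz inequality. The operator $(A/4d)^j$
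has nonnegative entries, range $j$, and norm $2^{-j}$ on $l^\infty$. So for
$x\ge2R$,
\[
\sum_{|\omega_n|>4d}|w_n(x,y)|\lesssim M(R)^{2\sigma_d+1}+2^{-R}.
\]
Only finitely many harmonics remain. To each of them we apply Lemma 6.1, with
$\|g_n\|_{l^1(x\ge R)}\lesssim\delta(R)^2M(R)^{2\sigma_d-1}$. For $1\le L\le R$ we
obtain
\[
M(2R)\lesssim\delta(R)L^{-d/2}+\delta(R)^2\Lambda(L)M(R)^{2\sigma_d-1}
+M(R)^{2\sigma_d+1}+2^{-R}.
\]

Take $R$ so large that $M(R)\le1$, and let $L$ be the integer part of
$\min\{R,M(R)^{-2/d}\}$. Then $L^{-d/2}\lesssim M(R)+R^{-d/2}$. The exponent
$2\sigma_d-1$ equals $3$ for $d=1$ and $7/5$ for $d=2$. In both cases
$\Lambda(L)M(R)^{2\sigma_d-1}\lesssim M(R)$. Hence
\[
M(2R)\le o(1)\,\big(M(R)+R^{-d/2}\big)\qquad(R\to\infty).
\]
The numbers $c_j=2^{jd/2}M(2^j)$ thus satisfy $c_{j+1}\le o(1)(c_j+1)$, which
forces $c_j\to0$. Since $M$ is nonincreasing, $M(R)=o(R^{-d/2})$. This implies
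(\ref{L2}), and Proposition 6.1 is proved.

\medskip
\nit{\it proof of Theorem 3.2:} We have $\sigma_1=2$ and $\sigma_2=6/5$. If
$d\le2$ and $\sigma\ge\sigma_d$, Proposition 6.1 and Theorem 3.1 give
$\nu_{br}\ge\nu_*>0$. If $d=1$ and $\sigma<2$, Theorem 2.1 gives $\nu_{br}=0$.

\section{Appendix: Propagation estimates}

We prove (\ref{prop1}) and (\ref{prop2}). Let $\pm s\ge0$ and $n\in\{0,1,2\}$. The
operator $e^{-isA_x}P^\pm_\lambda D^n$ has kernel $K(x-x')$, where
\[
K(z)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i\varphi(k)}P_\lambda^\pm(k)(2i\sin k)^n\,dk,
\qquad\varphi(k)=zk-2s\cos k,\quad z\in\Z .
\]
The amplitude is smooth and periodic. Its support has measure $\lesssim\lambda$,
and its $j$-th derivative is $O(\lambda^{n-j})$.

Suppose that $z\ge-\lambda|s|/2$, and put $\Omega=|z|+\lambda|s|$. On the support
of the amplitude,
\[
\varphi'(k)=z+2s\sin k\ge z+\lambda|s|\ge\Omega/3,\qquad
|\varphi^{(j)}(k)|\le2|s|\le2\Omega\lambda^{1-j}\quad(j\ge2).
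\]
Each integration by parts therefore gains a factor $(\lambda\Omega)^{-1}$.
Combining five of them with the trivial bound gives
\begin{equation}
|K(z)|\lesssim\lambda^{n+1}\big(1+\lambda|z|+\lambda^2|s|\big)^{-5}
\qquad(z\ge-\lambda|s|/2).
\label{kernel}
\end{equation}

By Young's inequality, the norm of each operator in (\ref{prop1}), (\ref{prop2})
is at most the sum of $|K(z)|$ over the differences $z=x-x'$ which occur. In
(\ref{prop1}) these satisfy $z\ge r/2$, and in (\ref{prop2}) they satisfy
$z\ge-\lambda|s|/2$. Summing (\ref{kernel}) over these ranges, with $\lambda\le1$,
gives the two estimates.

\end{document}
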